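\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=0pt}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{organisation*}{Organisation}
\newtheorem*{notation*}{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gen}[1]{\langle #1\rangle}
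\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\textbf{Derangements of prime order and semiregular\\[2pt] automorphisms in almost all degrees}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A finite transitive permutation group is \emph{elusive} if each of its elements of prime order fixes a point. We prove that the degrees of the elusive groups form a set of density zero, which answers a question of Cameron, Giudici, Jones, Kantor, Klin, Maru\v{s}i\v{c} and Nowitz. On the other hand, there are $x^{1-o(1)}$ such degrees up to $x$, and a squarefree degree occurs. We also prove the polycirculant conjecture in almost all degrees, in a sharp form: for almost all $n$, every vertex-transitive graph on $n$ vertices has a semiregular automorphism of order $n/\gcd(n,\varphi(n))$, and no larger order can be guaranteed.
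\end{abstract}

\section{Introduction}

Jordan observed in 1872 that a transitive permutation group of finite degree $n>1$ contains a \emph{derangement}, that is, an element with no fixed points. Much of the modern theory asks what more one can demand of this element (see \cite{BG,HarperSurvey}). For instance, Harper \cite{Harper} determined when one element of an almost simple group is a derangement in all the faithful primitive actions at once. The central result on orders is due to Fein, Kantor and Schacher \cite{FKS}: there is always a derangement of prime power order. They also saw that there need not be one of prime order, an example being $\AGL_1(p^2)$ acting on the $p(p+1)$ lines of the affine plane, where $p$ is a Mersenne prime. A transitive group of degree $n>1$ with no derangement of prime order is called \emph{elusive}.

Giudici \cite{Giudici} classified the primitive elusive groups. However, a derangement of prime order on a system of blocks need not lift to an element of prime order, so the general problem does not reduce to the primitive case. In particular, it has been unclear how rare elusive groups are. In 2002, Cameron, Giudici, Jones, Kantor, Klin, Maru\v{s}i\v{c} and Nowitz \cite{Seven} (see also \cite{Cameron}) asked whether their degrees form a set of density zero. The first examples of degree not divisible by $4$ were found only recently, by Chen, Lee, Mitrovi\'c, O'Brien and Verret \cite{CLMOV}. The following example, verified in Section~\ref{ss:examples}, shows that the degree can even be squarefree.

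\begin{example*}
There is a metabelian elusive group of degree $2\cdot3\cdot5\cdot7\cdot13\cdot29\cdot41$.
\end{example*}

Our first theorem answers the density question, and it shows that elusive degrees are nevertheless plentiful. Let $E(x)$ be the number of $n\leq x$ that are the degree of an elusive group.

\begin{mainthm}\label{thm:density}
The degrees of the elusive groups have density zero. More precisely, there is an absolute constant $C$ such that, for all sufficiently large $x$,
\[
x\exp\bigl(-C\sqrt{\log x\log\log x}\,\bigr)\leq E(x)\leq \frac{Cx\log\log x}{\log x}.
\]
\end{mainthm}

We do not determine where $E(x)$ lies between these bounds. Each of them comes from a more detailed statement. For the upper bound, we can insist that the prime is large.

\begin{mainthm}\label{thm:large}
Let $(\log x)^4\leq z\leq x$ with $x\geq 3$. For all but $O(x\log z/\log x)$ integers $n\leq x$, every transitive group of degree $n$ contains a derangement of prime order greater than $z$.
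\end{mainthm}

The lower bound comes from a construction, which shows in particular that every prime divides the degree of some elusive group.

\begin{mainthm}\label{thm:construction}
There is an absolute constant $C$ with the following property. For each $z\geq2$ there is a positive integer $n_0\leq z^C$ such that $n_0k$ is the degree of a soluble elusive group whenever $k$ is a product of distinct primes $p\leq z$ not dividing $n_0$.
\end{mainthm}

The main motivation for studying elusive groups comes from graph theory. A permutation is \emph{semiregular} if all its cycles have the same length. In 1981, Maru\v{s}i\v{c} \cite{Marusic} asked whether every finite vertex-transitive digraph on more than one vertex has a nontrivial semiregular automorphism. A group $G\leq\Sym(\Omega)$ is \emph{$2$-closed} if it contains every permutation that preserves each $G$-orbit on $\Omega\times\Omega$, as the automorphism group of a graph or digraph does. Klin's extension of the question, the \emph{polycirculant conjecture}, asserts that no $2$-closed group is elusive. The closest earlier result to ours is the theorem of Dobson, Malni\v{c}, Maru\v{s}i\v{c} and Nowitz \cite{DMMN} that the conjecture holds in squarefree degrees, which have density $6/\pi^2$. We prove it for a set of degrees of density one.

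\begin{mainthm}\label{thm:polycirculant}
There is an absolute constant $c>0$ such that, for all but $O(x\exp(-c\sqrt{\log x\log\log x}))$ integers $n\leq x$, every transitive $2$-closed group of degree $n$ contains a derangement whose order is the largest prime divisor of $n$.
\end{mainthm}

In fact, for almost all $n$ we can say exactly how large a semiregular automorphism must exist.

\begin{mainthm}\label{thm:semiregular}
The following hold for all $n$ in a set of density one.
\begin{enumerate}
\item Every transitive $2$-closed group of degree $n$ contains a semiregular element of order $n/(n,\varphi(n))$.
\item Some vertex-transitive graph on $n$ vertices has no semiregular automorphism of larger order.
\end{enumerate}
\end{mainthm}

The element in (i) has very few cycles: if $\xi(n)\to\infty$, however slowly, then $(n,\varphi(n))\leq(\log\log n)^{\xi(n)}$ for almost all $n$ (see \cite{ELP}).

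Let us describe the methods. Cameron, Neumann and Teague \cite{CNT} showed that for almost all $n$ the only primitive groups of degree $n$ are $\Alt_n$ and $\Sym_n$. We apply their idea to all divisors of $n$ at once. This leaves just three kinds of minimal normal subgroup in a transitive group of typical degree (Lemma~\ref{lem:normal}), and it is here that we rely on the Classification of Finite Simple Groups. A typical integer also has a large prime divisor that exceeds the product of all the smaller ones, and such a gap lets us lift derangements of prime order through these normal subgroups. For $2$-closed groups no gap is needed. Instead we find a soluble subgroup with very few orbits and work in its $2$-closure. Arithmetic conditions on the degree were used in a similar spirit by Dobson and Spiga \cite{DS} in their work on Cayley numbers.

\begin{organisation*}
Section~\ref{s:prelims} describes typical integers and the normal structure of transitive groups of typical degree. We prove Theorems~\ref{thm:density}--\ref{thm:construction} in Section~\ref{s:elusive}, and Theorems~\ref{thm:polycirculant} and~\ref{thm:semiregular} in Section~\ref{s:applications}.
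\end{organisation*}

\begin{notation*}
All groups are finite. We write $\varphi$ for Euler's function and $(a,b)$ for the greatest common divisor. Constants implied by $O$, $\ll$ and $\gg$ are absolute. For $G\leq\Sym(\Omega)$ and $\Delta\subseteq\Omega$, the setwise stabiliser of $\Delta$ is $G_\Delta$, and the group that it induces on $\Delta$ is $G^\Delta$. For a set $\pi$ of primes, a $\pi'$-group is a group whose order has no divisor in $\pi$.
\end{notation*}

\section{Preliminaries}\label{s:prelims}

\subsection{Typical integers}

Call a primitive action of a nonabelian simple group \emph{standard} if it is permutation isomorphic to $\Alt_d$ on $d$ points, or to $\PSL_2(q)$ on the projective line with $q$ prime. An integer is \emph{squarefull} if it is divisible by the square of each of its prime divisors.

\begin{definition}
A positive integer is \emph{exceptional} if it is squarefull, or has the form $k(k+1)$, or is the degree of a nonstandard primitive action of a nonabelian simple group. We say that $n$ is \emph{$w$-ordinary} if it has no exceptional divisor greater than $w$.

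A set $\pi$ of prime divisors of $n$ is \emph{admissible} for $n$ if no member of $\pi$ divides $q-1$ for any prime $q$ such that $q$ or $q+1$ divides $n$.
\end{definition}

If $n$ is $w$-ordinary, then so is every divisor of $n$, and each prime $p>w$ divides $n$ at most once. Similarly, if $\pi$ is admissible for $n$ and $n'$ divides $n$, then the members of $\pi$ that divide $n'$ form an admissible set for $n'$.

\begin{lemma}\label{lem:ordinary}
For $w\geq1$, all but $O(xw^{-1/4})$ integers $n\leq x$ are $w$-ordinary.
\end{lemma}

\begin{proof}
It suffices to show that the sum of $1/d$ over the exceptional $d>w$ is $O(w^{-1/4})$. Up to $t$ there are $O(t^{1/2})$ integers that are squarefull or have the form $k(k+1)$, so these contribute $O(w^{-1/2})$.

Let $T$ be a nonabelian simple group. By \cite[Theorem~1.1]{LMS}, for fixed $\sigma>1$ the sum of $|T:M|^{-\sigma}$ over all maximal subgroups $M$ of $T$ tends to $0$ as $|T|\to\infty$. Each $M$ has $|T:M|$ conjugates. Hence, taking $\sigma=13/12$, the sum of $d^{-1/12}$ over the primitive degrees $d$ of $T$ is bounded by an absolute constant. Let $m(T)$ be the least degree of a nonstandard primitive action of $T$. Since $\frac14+\frac23+\frac1{12}=1$, the nonstandard degrees greater than $w$ contribute
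\[
\ll w^{-1/4}\sum_T m(T)^{-2/3}.
\]
We now use the known subgroups of small index in the simple groups (see \cite[Chapter~5]{KL}, for example). We have $m(\Alt_d)\gg d^2$. If $q$ is prime, then $m(\PSL_2(q))\gg q^2$, since a maximal subgroup other than a Borel subgroup has order at most $\max\{q+1,60\}$. If $q$ is a proper power of a prime, then $m(\PSL_2(q))\gg q$. Finally, $m(T)\gg q^r$ if $T$ is of Lie type over $\F_q$ with untwisted rank $r\geq2$. The sum of $m(T)^{-2/3}$ over each of these families converges.
\end{proof}

\begin{lemma}\label{lem:admissible}
Let $x,y\geq3$. For all but $O(x\log\log x/(y\log y))$ integers $n\leq x$, the set of prime divisors of $n$ greater than $y$ is admissible.
\end{lemma}

\begin{proof}
If the set is not admissible, then $pq$ or $p(q+1)$ divides $n$ for some primes $p>y$ and $q\equiv1\pmod p$. By the Brun--Titchmarsh inequality, the sum of $1/q$ over the primes $q\leq x$ with $q\equiv1\pmod p$ is $O(\log\log x/p)$. So the number of such $n$ is $\ll x\log\log x\sum_{p>y}p^{-2}$, and the result follows.
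\end{proof}

We also need the following theorem of Saias \cite[Th\'eor\`eme~1]{Saias}. The integers that it counts are those in which consecutive divisors have ratio at most $z$ (see \cite{Tenenbaum}).

\begin{theorem}\label{thm:saias}
Let $2\leq z\leq x$. There are $O(x\log z/\log x)$ integers $n\leq x$ whose prime factorisation $n=p_1\cdots p_k$, with $p_1\leq\dots\leq p_k$, satisfies $p_j\leq zp_1\cdots p_{j-1}$ for all $j$.
\end{theorem}

\subsection{Minimal normal subgroups}

\begin{lemma}\label{lem:normal}
Let $w\geq7$ be an integer and let $G$ be a transitive group whose degree $n$ is $w$-ordinary. Let $N$ be a minimal normal subgroup of $G$ and let $\Delta$ be an $N$-orbit. Then one of the following holds:
\begin{enumerate}[label={\rm(\Roman*)}]
\item the prime divisors of $|\Delta|$ are at most $w$, and those of $|G^\Delta|$ are at most $w^2$
\item $N$ is an elementary abelian $r$-group, $|\Delta|=r$ and $G^\Delta\leq\AGL_1(r)$, for a prime $r>w$
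\item $N\cong T^k$ with $T$ nonabelian simple, exactly one factor acts nontrivially on $\Delta$, and either
\begin{enumerate}[label={\rm(\alph*)}]
\item $T=\Alt_d$ acts naturally on $\Delta$, with $d>w$, or
\item $T=\PSL_2(q)$ with $q\geq w$ prime, and a point stabiliser has index $e$ in a Borel subgroup, where $e$ divides $(q-1)/2$, so $|\Delta|=(q+1)e$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $|\Delta|$ divides $n$ and that $G^\Delta$ normalises $N^\Delta$.

\emph{\textbf{Case 1.} $N$ is abelian.}
Here $|\Delta|$ is a prime power. If $|\Delta|\leq w$, then (I) holds. Otherwise $|\Delta|$ is not squarefull, so it is prime and (II) holds.

From now on, $N=T_1\times\dots\times T_k$ with each $T_i$ isomorphic to a nonabelian simple group $T$.

\emph{\textbf{Case 2.} $T$ embeds in $\Sym_w$.}
The prime divisors of $|\Delta|$ are at most $w$, and so is its largest squarefull divisor. Hence $|\Delta|\leq w\cdot w!$. Write $N^\Delta\cong T^j$, and choose a minimal set of these $j$ factors whose product is transitive on $\Delta$. As we adjoin the chosen factors one at a time, the orbit length at least doubles at each step, so there are at most $\log_2|\Delta|$ of them. The product of the other factors centralises a transitive group, so its order divides $|\Delta|$. Therefore $j\leq2\log_2|\Delta|\leq w^2$.

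The centraliser of $N^\Delta$ in $G^\Delta$ has order dividing $|\Delta|$, and the quotient by it embeds in $\Aut(T)\wr\Sym_j$. By \cite[Lemma~2.7]{AG}, $|\Out(T)|$ is less than the degree of any faithful action of $T$, so $|\Out(T)|<w$. Thus (I) holds.

\emph{\textbf{Case 3.} $T$ does not embed in $\Sym_w$.}
Let $\alpha\in\Delta$ and suppose that $T_i$ acts nontrivially on $\Delta$. Then $S_i=T_i\cap N_\alpha$ is a proper subgroup of $T_i$ whose index divides $|\Delta|$. Let $M_i$ be a maximal subgroup of $T_i$ containing $S_i$. Its index $d$ divides $n$ and exceeds $w$, so the action on its cosets is standard. In particular, $d\geq8$, and $d$ is determined by $T$.

First let $T=\Alt_d$ and $M_i=\Alt_{d-1}$. Suppose that $S_i$ lies in a maximal subgroup of $M_i$, of index $d'$ say. Then $dd'$ divides $n$ and $d'\geq d-1$. If $d'=d-1$, then $dd'$ is exceptional, and if $d'\geq d$, then $d'$ is exceptional. Both are impossible, so $S_i=M_i$.

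Now let $T=\PSL_2(q)$ with $q$ prime and $d=q+1$, so $M_i$ is a Borel subgroup, of order $q(q-1)/2$. The exceptional number $q(q+1)$ does not divide $n$, so $|M_i:S_i|$ divides $(q-1)/2$. In particular, $S_i$ contains the normal Sylow $q$-subgroup of $M_i$.

In both cases $N_{T_i}(S_i)=M_i$. Since $N_\alpha$ normalises $S_i$, its projection to $T_i$ lies in $M_i$. If two factors acted nontrivially on $\Delta$, then the exceptional number $d^2$ would therefore divide $|\Delta|$. So (III) holds.
\end{proof}

Since $G$ permutes the $N$-orbits transitively, the same conclusion holds for all of them.

\section{Elusive groups}\label{s:elusive}

\subsection{Eliminating most degrees}

\begin{proposition}\label{prop:derangement}
Let $w\geq7$ be an integer and let $n$ be $w$-ordinary. Let $\pi$ be a nonempty admissible set of prime divisors of $n$, all greater than $w$, and write $n=s\prod_{p\in\pi}p$. Assume that $s<\min\pi$. Then every transitive group of degree $n$ contains a derangement whose order lies in $\pi$.
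\end{proposition}

\begin{proof}
We use induction on $n$. Let $G$ be transitive of degree $n$, let $N$ be a minimal normal subgroup and let $\Delta$ be an $N$-orbit. Let $K$ be the kernel of the action of $G$ on the set of $N$-orbits. Then $G/K$ is transitive of degree $n/|\Delta|$, and $K$ embeds in a direct power of $G^\Delta$.

Observe that if $G/K$ has a derangement of prime order $p$, and $p$ does not divide $|K|$, then this derangement has a preimage of order $p$. The preimage fixes no $N$-orbit, so it is a derangement.

\emph{\textbf{Case 1.} No member of $\pi$ divides $|\Delta|$.}
Here $|\Delta|$ divides $s$, so $|\Delta|<\min\pi$ and $K$ is a $\pi'$-group. The hypotheses hold for $n/|\Delta|$ and $\pi$, so the result follows by induction and the observation.

We may now assume that some $p\in\pi$ divides $|\Delta|$, so (II) or (III) of Lemma~\ref{lem:normal} holds.

\emph{\textbf{Case 2.} $N$ is abelian.}
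Here $|\Delta|=p$, and $|K|$ divides a power of $p(p-1)$. By admissibility, no member of $\pi\setminus\{p\}$ divides $|K|$. So if $\pi\neq\{p\}$, then we apply induction to $n/p$ and $\pi\setminus\{p\}$. If $\pi=\{p\}$, then $N$ has $s<p$ orbits. The elements of $N$ with a fixed point in a given orbit form a subgroup of index $p$, and fewer than $p$ such subgroups cannot cover $N$. Hence $N$ contains a derangement, which has order $p$.

\emph{\textbf{Case 3.} $N=T_1\times\dots\times T_k$ is nonabelian.}
In (III)(a), $p$ divides $d$, and we let $t_i\in T_i$ be a product of $d/p$ disjoint $p$-cycles. This description is invariant under $\Aut(T_i)$ because $d\geq8$. In (III)(b), admissibility shows that $p$ does not divide $q-1$, so $p$ divides $q+1$. Here we let $t_i\in T_i$ be any element of order $p$, noting that it lies in no Borel subgroup. In both cases, $t_i$ has no fixed points in any $N$-orbit on which $T_i$ acts nontrivially. Exactly one factor acts nontrivially on each orbit, so $t_1\cdots t_k$ is a derangement of order $p$.
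\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume that $x$ is large. Let $w=\lfloor z\rfloor$, and write $n=p_1\cdots p_k$ with $p_1\leq\dots\leq p_k$ prime. By Lemmas~\ref{lem:ordinary} and~\ref{lem:admissible} and Theorem~\ref{thm:saias}, all but
\[
O\left(\frac{x}{z^{1/4}}+\frac{x\log\log x}{z}+\frac{x\log z}{\log x}\right)=O\left(\frac{x\log z}{\log x}\right)
\]
integers $n\leq x$ have the following three properties: $n$ is $w$-ordinary, its prime divisors greater than $z$ form an admissible set, and $p_j>zp_1\cdots p_{j-1}$ for some $j$. For these $n$, Proposition~\ref{prop:derangement} applies with $\pi=\{p_j,\dots,p_k\}$ and $s=p_1\cdots p_{j-1}$.
\end{proof}

\subsection{Constructing the examples}\label{ss:examples}

The next lemma extends the mechanism behind the Mersenne examples of \cite{FKS} from one prime to many. The advantage is that the primes can share the task of making the action faithful.

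\begin{lemma}\label{lem:construction}
Let $Q$ be a group with a normal subgroup $Q_0$ that contains every element of $Q$ of prime order. Let $\mathcal P$ be a finite nonempty set of primes. For each $p\in\mathcal P$, let $V_p$ be a finite $\F_pQ$-module, $\lambda_p$ a nonzero linear form on $V_p$, and $\chi_p\colon Q_0\to\F_p^\times$ a homomorphism. Assume that
\begin{enumerate}
\item $\lambda_p(v^g)=\chi_p(g)\lambda_p(v)$ for all $v\in V_p$ and $g\in Q_0$
\item every $Q$-orbit on $V_p$ meets $\ker\lambda_p$
\item $\bigcap_{p\in\mathcal P}\ker\chi_p$ contains no nontrivial normal subgroup of $Q$.
\end{enumerate}
Then there is an elusive group $V\rtimes Q$ of degree $|Q:Q_0|\prod_{p\in\mathcal P}p$ with $V$ abelian.
\end{lemma}

\begin{proof}
The hypotheses are preserved when we factor out the largest submodule of $V_p$ contained in $\ker\lambda_p$, so assume that this submodule is zero. Let $V=\prod_pV_p$ and $W=\prod_p\ker\lambda_p$. By (i), $H=W\rtimes Q_0$ is a subgroup of $G=V\rtimes Q$, and it has the stated index.

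Let $B$ be the core of $H$ in $G$. Then $B\cap V$ is a $Q$-invariant subgroup of $W$, so it is trivial and $B$ centralises $V$. The image of $B$ in $Q$ is therefore a normal subgroup that lies in $Q_0$ and acts trivially on $V$. By (i) and (iii) this image is trivial, so $B=1$. Thus $G$ acts faithfully on the cosets of $H$.

Let $y\in G$ have prime order $r$. Its image $g$ in $Q$ has order $1$ or $r$, so $g\in Q_0$. Put $V_r=0$ if $r\notin\mathcal P$. Since $V_r\gen g$ is a Sylow $r$-subgroup of $V\gen g$, the element $y$ is conjugate to $vg$ for some $v\in V_r$. By (ii), there exists $h\in Q$ with $v^h\in W$, and then $(vg)^h\in H$. So $y$ fixes a point.
\end{proof}

We can now verify the example in the introduction. Let $\mathcal P=\{13,29,41\}$, let $Q=\gen g$ be cyclic of order $210\cdot840$, and let $Q_0=\gen{g^{210}}$, which contains every element of $Q$ of prime order. For each $p\in\mathcal P$, observe that $p-1$ divides $840$ and $p+1$ divides $210$. Choose $\zeta\in\overline{\F}_p^\times$ of order $210(p-1)$, let $g$ act on the field $V_p=\F_p(\zeta)$ as multiplication by $\zeta$, and let $\lambda_p$ be any nonzero linear form. As $\zeta^{210}$ generates $\F_p^\times$, condition (i) holds with $\chi_p$ of order $p-1$. This gives (iii), since the least common multiple of $12$, $28$ and $40$ is $840=|Q_0|$. Finally, $\gen\zeta$ contains $\F_{p^2}^\times$. So the orbit of $v\neq0$ contains every nonzero vector of the $2$-space $v\F_{p^2}$, and (ii) follows.

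\begin{proof}[Proof of Theorem~\ref{thm:construction}]
By Linnik's theorem (see \cite[Chapter~18]{IK}), there is a constant $L$ such that for each $d\geq2$ some prime $p\leq d^L$ satisfies $p\equiv1\pmod d$. Fix an odd integer $a_0$ with $\varphi(a_0)/a_0\leq1/(8L)$. Let $b$ be the least odd positive integer such that
\[
\ell=2^{a_0b}>\max\{z,(4a_0^2)^{2L}\}.
\]
Then $\ell\ll z$. Write $a=a_0b$ and $e=\ell-1$.

\emph{\textbf{Step 1.} The primes.}
For each divisor $d$ of $a_0$, let $e_d$ be the largest divisor of $e$ composed of primes modulo which $2^b$ has order $d$. The $e_d$ are pairwise coprime and their product is $e$. Let $\Phi_d$ be the $d$th cyclotomic polynomial. If a prime $r$ divides $e_d$, then $r$ is odd, so the $r$-part of $e$ is that of $(a_0/d)\Phi_d(2^b)$. Hence
\[
e_d\leq a_0(2^b+1)^{\varphi(a_0)}\leq a_0\ell^{1/(4L)}.
\]
So there is a prime $p_d\equiv1\pmod{4e_d^2}$ with $5\leq p_d\leq(4a_0^2)^L\ell^{1/2}<\ell$. Let $\mathcal P_0$ consist of $3$ and the primes $p_d$, and put
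\[
n_0=4\ell e\prod_{p\in\mathcal P_0}p.
\]
Since $|\mathcal P_0|\leq a_0+1$, we have $n_0\leq z^C$ for an absolute constant $C$. Given $k$ as in the statement, let $\mathcal P$ consist of $\mathcal P_0$ and the prime divisors of $k$. All members of $\mathcal P$ are less than $\ell$.

\emph{\textbf{Step 2.} The group $Q$.}
Let $R=(\Z/4\Z)^a$. The kernel of $\GL_a(\Z/4\Z)\to\GL_a(2)$ is a $2$-group, so a Singer cycle lifts to an automorphism of $R$ of order $e$. This automorphism is transitive on the nonzero elements of $R/2R$, and hence on those of $2R$. Let $c$ have order $e^2$ and act on $R$ as this automorphism. Define
\[
Q=(R\rtimes\gen c)\times\F_9^\times,\qquad Q_0=2R\times\gen{c^e}\times\{\pm1\}.
\]
Then $Q$ is soluble, and $Q_0$ is an abelian normal subgroup of index $4\ell e$. The involutions of $Q$ lie in the normal Sylow $2$-subgroup $R\times\F_9^\times$, and the elements of odd prime order are conjugate into $\gen c$. So $Q_0$ contains all elements of prime order.

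\emph{\textbf{Step 3.} The modules.}
Through its quotient $\AGL_1(\ell)$, the group $Q$ acts $2$-transitively on a set $X$ of size $\ell$, with $Q_0$ acting trivially. Fix distinct $\alpha,\beta\in X$.

Let $p\in\mathcal P\setminus\{3\}$. Choose a homomorphism $\theta_p\colon Q\to\F_p^\times$ that is trivial on $R\times\F_9^\times$ and maps $c$ to an element of order $(e^2,p-1)$. Let $V_p$ be the permutation module of functions $f\colon X\to\F_p$, tensored with $\theta_p$, and let $\lambda_p(f)=f(\alpha)-f(\beta)$. Condition (i) of Lemma~\ref{lem:construction} holds with $\chi_p=\theta_p|_{Q_0}$. Since $p<\ell$, each $f$ takes some value twice, so (ii) follows from $2$-transitivity.

For $p=3$, fix a nontrivial homomorphism $\psi\colon2R\times\gen{c^e}\to\{\pm1\}$. Let $V_3$ be the space of functions $f\colon R\rtimes\gen c\to\F_9$ such that $f(ty)=\psi(t)f(y)$ for all $t\in2R\times\gen{c^e}$. Let $R\rtimes\gen c$ act by $f^g(y)=f(yg^{-1})$, and let $\F_9^\times$ act by scalars. Let $\lambda_3(f)\in\F_3$ be the trace of $f(1)$. Then (i) holds with $\chi_3(t,\varepsilon)=\varepsilon\psi(t)$. Condition (ii) holds because some element of $f(1)\F_9^\times$ has trace zero.

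It remains to check (iii). The map $\theta_{p_d}$ is faithful on the subgroup of $\gen c$ of order $e_d^2$, so $\bigcap_p\ker\chi_p$ is a $2$-group. It lies in $\ker\chi_3$, so it is contained in $\{(t,\psi(t))\mid t\in2R\}$. If this contained a nontrivial normal subgroup of $Q$, then conjugation by $\gen c$ would show that $\psi$ is constant on $2R\setminus\{0\}$. This is false, because $\psi$ is nontrivial on $2R$ and $a\geq2$.

Lemma~\ref{lem:construction} now gives a soluble elusive group of degree $n_0k$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:density}}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The upper bound is Theorem~\ref{thm:large} with $z=(\log x)^4$.

For the lower bound, let $z=\exp(\sqrt{\log x\log\log x})$ and take $C$ and $n_0$ from Theorem~\ref{thm:construction}. Let $u$ be the largest integer with $z^{u+C}\leq x$. For large $x$, at least $z/(2\log z)\geq u$ primes $p\leq z$ do not divide $n_0$. Each choice of $u$ of them gives a different elusive degree $n_0k\leq x$. Since $\binom{t}{u}\geq(t/u)^u$, we obtain
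\[
E(x)\geq\left(\frac{z}{2u\log z}\right)^u\geq\frac{x}{z^{C+1}(2\log x)^u}.
\]
Finally, $u\leq\sqrt{\log x/\log\log x}$, so $(2\log x)^u\leq z^2$. Thus $E(x)\geq xz^{-C-3}$, as required.
\end{proof}

\section{Applications}\label{s:applications}

\subsection{The polycirculant conjecture}

Let $G\leq\Sym(\Omega)$ and let $\pi$ be a finite set of primes. A \emph{$\pi$-tower} in $G$ is a sequence of subgroups $R_1,\dots,R_k$ such that, for some ordering $p_1,\dots,p_k$ of $\pi$, each $R_i$ is a $p_i$-group all of whose orbits have length $p_i$, and $R_j$ normalises $R_i$ whenever $j>i$. In this case, each product $R_iR_{i+1}\cdots R_k$ is a $\pi$-group.

\begin{proposition}\label{prop:tower}
Let $w\geq7$ be an integer and let $n$ be $w$-ordinary. Let $\pi$ be an admissible set of prime divisors of $n$, all greater than $w^2$. Then every transitive group of degree $n$ has a $\pi$-tower.
\end{proposition}

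\begin{proof}
We use induction on $n$, and we may assume that $\pi$ is nonempty. Let $G$, $N$, $\Delta$ and $K$ be as in the proof of Proposition~\ref{prop:derangement}. Let $\pi_1$ be the set of members of $\pi$ that divide $|\Delta|$, and let $\pi_2=\pi\setminus\pi_1$. By induction, $G/K$ has a $\pi_2$-tower in its action on the $N$-orbits. Let $A_0/K$ be the product of the subgroups in this tower.

We claim that there are subgroups $L\leq A_0$ and $U\leq N$ such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $LK=A_0$, and $L$ induces a $\pi_2'$-group $L^\Delta$ on each $N$-orbit $\Delta$
\item $U$ is abelian and normalised by $L$, and for each $p\in\pi_1$ all orbits of its Sylow $p$-subgroup have length $p$.
\end{enumerate}
Consider the cases of Lemma~\ref{lem:normal}. In (I), $\pi_1$ is empty and we take $L=A_0$ and $U=1$. In (II), we take $L=A_0$ and $U=N$, noting that $\AGL_1(r)$ is a $\pi_2'$-group by admissibility.

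Now assume that (III) holds, and write $N=T_1\times\dots\times T_k$. In (III)(b), let $U_i\leq T_i$ be cyclic of order $(q+1)/2$. All such subgroups are conjugate in $T_i$. In (III)(a), let $U_i\leq T_i$ be generated by the square of a $d$-cycle. These subgroups form a single $\Sym_d$-class. It is also a single $\Alt_d$-class, because an odd permutation normalises $U_i$. Indeed, if $d$ is even, then the $d$-cycle is odd. If $d$ is odd, then multiplication by a unit $t$ of $\Z/d\Z$ has sign equal to the Jacobi symbol $(\frac td)$, and this takes the value $-1$ because $d$ is not exceptional and so is not a square.

In both cases, the $N$-class of $U=U_1\times\dots\times U_k$ is $G$-invariant. Let $L=N_{A_0}(U)$. The Frattini argument gives $LN=A_0$, so $LK=A_0$. Let $p\in\pi_1$. As in Case~3 of the proof of Proposition~\ref{prop:derangement}, $p$ divides $d$ or $q+1$, respectively. So the Sylow $p$-subgroup of $U$ induces on each $N$-orbit a group of order $p$ with no fixed points. This proves (b).

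For (a), first consider (III)(a). Here $U^\Delta$ is a semiregular cyclic group of order $u\in\{d,d/2\}$, so its normaliser in $\Sym(\Delta)$ has order dividing $2u^2\varphi(u)$. No member of $\pi_2$ divides $2u$, and by admissibility none divides $\varphi(u)$. So $L^\Delta$ is a $\pi_2'$-group. In (III)(b), the centraliser of $N^\Delta$ in $\Sym(\Delta)$ has order $e$, so $|G^\Delta|$ divides $e|\PGL_2(q)|=eq(q-1)(q+1)$. No member of $\pi_2$ divides $|\Delta|=e(q+1)$, and by admissibility none divides $q-1$. Also $q\notin\pi_2$, since $q(q+1)$ does not divide $n$. This proves the claim.

By (a), $L\cap K$ is a $\pi_2'$-group, while $L/(L\cap K)\cong A_0/K$ is a $\pi_2$-group. By the Schur--Zassenhaus theorem, $L\cap K$ has a complement $A$ in $L$. For each $N$-orbit $\Delta$, the $\pi_2$-group $A_\Delta$ acts trivially on $\Delta$, again by (a). So under any subgroup of $A$, the orbit of a point $\alpha\in\Delta$ has the same length as the orbit of $\Delta$. The isomorphism $A\cong A_0/K$ therefore carries the $\pi_2$-tower of $G/K$ to a $\pi_2$-tower in $A$. By (b), placing the Sylow $p$-subgroups of $U$ for $p\in\pi_1$ in front of it gives a $\pi$-tower in $G$.
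\end{proof}

The next proof groups together the orbits that have the same kernel, which is a standard device for $2$-closed groups (see \cite{DMMN}, for example).

\begin{lemma}\label{lem:closure}
Let $\pi$ be a finite set of primes such that $p\nmid q-1$ for all $p,q\in\pi$. If a $2$-closed group $G\leq\Sym(\Omega)$ has a $\pi$-tower, then it contains a semiregular element of order $\prod_{p\in\pi}p$.
\end{lemma}

\begin{proof}
Let $R_1,\dots,R_k$ be the tower. Fix $i$, and write $R=R_i$, $p=p_i$ and $B=R_{i+1}\cdots R_k$. Every point stabiliser in $R$ is a normal subgroup of index $p$. Call two points equivalent if they have the same stabiliser in $R$. Each equivalence class $\Gamma$ is a union of $R$-orbits, and $R^\Gamma$ is semiregular of order $p$.

Let $\widehat R=\prod_\Gamma R^\Gamma\leq\Sym(\Omega)$. We claim that $\widehat R$ preserves every $R$-orbit on $\Omega\times\Omega$. If $\alpha$ and $\beta$ are equivalent, then each element of $\widehat R$ agrees with some element of $R$ on both of them. If they are inequivalent, then $R=R_\alpha R_\beta$, so the $R$-orbit of $(\alpha,\beta)$ is $\alpha^R\times\beta^R$. This proves the claim, and in particular $\widehat R\leq G$.

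The group $B$ normalises $R$, so it permutes the classes. Since $|B|$ is prime to $p-1$, the stabiliser $B_\Gamma$ centralises $R^\Gamma$. Choose a generator of $R^\Gamma$ for one class $\Gamma$ in each $B$-orbit. The $B$-conjugates of these elements give exactly one generator for every class. Their product $z_i\in\widehat R$ is a derangement of order $p_i$ that is centralised by $B$.

Now let $j>i$. As $R_j$ centralises $z_i$, the set $\{(\alpha,\alpha^{z_i})\mid\alpha\in\Omega\}$ is a union of $R_j$-orbits. By the claim, $z_j$ preserves this set, which means that $z_j$ commutes with $z_i$. Hence $z=z_1\cdots z_k$ has order $p_1\cdots p_k$. Every power of $z$ of prime order generates some $\gen{z_i}$, so $z$ is semiregular.
\end{proof}

Note that every admissible set of primes satisfies the hypothesis on $\pi$ in Lemma~\ref{lem:closure}.

\begin{proof}[Proof of Theorem~\ref{thm:polycirculant}]
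Let $x$ be large, $z=\exp(\sqrt{\log x\log\log x})$ and $w=\lfloor\sqrt z\rfloor$. By \cite{CEP}, the number of $n\leq x$ with no prime divisor greater than $z$ is $xz^{-1/2+o(1)}$. Together with Lemmas~\ref{lem:ordinary} and~\ref{lem:admissible}, this shows that all but $O(xz^{-1/8})$ integers $n\leq x$ are $w$-ordinary and have largest prime divisor $p>z\geq w^2$, with $\{p\}$ admissible. For these $n$, apply Proposition~\ref{prop:tower} and Lemma~\ref{lem:closure} with $\pi=\{p\}$.
\end{proof}

\subsection{Semiregular automorphisms of large order}

Erd\H{o}s, Luca and Pomerance \cite{ELP} showed that, for almost all $n$, the number $(n,\varphi(n))$ is the largest divisor of $n$ composed of primes at most $\log\log n$. We need slightly more than this statement, so we include the argument.

\begin{proof}[Proof of Theorem~\ref{thm:semiregular}]
Let $x$ be large, $y=\log\log x$ and $w=\lfloor\log y\rfloor$. For $n\leq x$, write $n=sm$, where the prime divisors of $s$ are at most $y$ and those of $m$ exceed $y$. Let $\pi$ be the set of prime divisors of $m$. We claim that all but $o(x)$ integers $n\leq x$ satisfy the following conditions:
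\begin{enumerate}[label={\rm(\alph*)}]
\item $n$ is $w$-ordinary and $\pi$ is admissible
\item $s\leq\log x$
\item $n$ has no prime divisor $p$ with $y/(\log y)^2<p\leq y$
\item for each $d\leq y/(\log y)^2$, some prime divisor $r>\log x$ of $n$ satisfies $r\equiv1\pmod d$.
\end{enumerate}
Condition (a) follows from Lemmas~\ref{lem:ordinary} and~\ref{lem:admissible}. The mean of $\log s$ over $n\leq x$ is at most $\sum_{p\leq y}\log p/(p-1)\ll\log y$, which gives (b). The sum of $1/p$ over the primes in (c) is $o(1)$ by Mertens' theorem. For (d), let $\mathcal R_d$ be the set of primes $r\equiv1\pmod d$ with $\log x<r\leq x$. By the Siegel--Walfisz theorem, uniformly in $d$ we have
\[
\sum_{r\in\mathcal R_d}\frac1r=(1+o(1))\frac{y}{\varphi(d)}\geq\frac12(\log y)^2.
\]
By Brun's sieve \cite[Theorem~2.2]{HR}, the number of $n\leq x$ with no divisor in $\mathcal R_d$ is
\[
\ll x\prod_{r\in\mathcal R_d}(1-1/r)\leq x\exp\bigl(-\tfrac12(\log y)^2\bigr).
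\]
Summing over $d\leq y$ gives $o(x)$, which proves the claim.

Let $n$ satisfy (a)--(d). By (a), $m$ is squarefree. By (a) and (c), every prime power dividing $s$ is at most $y/(\log y)^2$. So by (d), the cyclic group $C_s$ embeds in the product of the groups $\Aut(C_r)$ over the primes $r>\log x$ dividing $m$. In particular, $s$ divides $\varphi(n)$. No member of $\pi$ divides $\varphi(n)$, since $m$ is squarefree and $\pi$ is admissible. Therefore $(n,\varphi(n))=s$.

The members of $\pi$ exceed $y>w^2$. So by Proposition~\ref{prop:tower} and Lemma~\ref{lem:closure}, every transitive $2$-closed group of degree $n$ contains a semiregular element of order $m=n/s$. This proves (i).

Part (ii) is trivial if $s=1$, so assume that $s>1$. Use the above embedding to form $G=C_m\rtimes C_s$. An element $g\in G\setminus C_m$ acts nontrivially on the unique subgroup of order $r$ for some prime divisor $r>\log x\geq s$ of $m$. So $r$ does not divide $|g|$, and $|g|\leq n/r<m$. Thus no element of $G$ has order greater than $m$. Moreover, $G$ is nonabelian and has no central involution, so it is not generalised dicyclic. By the classification of graphical regular representations (see \cite{Godsil}), every group of order greater than $32$ that is neither abelian nor generalised dicyclic is, in its regular action, the full automorphism group of a graph. Applying this to $G$ gives the required graph.
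\end{proof}

\end{document}
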